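\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cc}[1]{\mathcal{#1}}
\newcommand{\one}{\mathbf 1}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\inn}{\operatorname{int}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Dimensional reduction for continuum polymers in every codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The dimensional reduction formulas of Brydges--Imbrie and Helmuth
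express the pressure of a gas in $\R^d$ through tree-like polymers in
$\R^{d+2}$. Helmuth asked when such formulas exist, and whether the
dimension can drop by more than two. This article proves a reduction
from $\R^{d+m}$ to $\R^d$ for every $m\geq1$ and every real central
essential arrangement. The polymers may contain cycles, and each
independent cycle contributes a factor $-1$. For $m=2$ cycles have
volume zero and Helmuth's theorem is recovered. For $m\geq3$ negative
weights are unavoidable if trees carry product weights.

A converse is also proved. If a non-degenerate model of undirected
trees reduces to a repulsive gas graph by graph, then $m=2$, and after
a linear change of variables the model is of Brydges--Imbrie type.

\smallskip
\noindent\textbf{Keywords.} Branched polymers, dimensional reduction,
hyperplane arrangements, Mayer expansion, Monge--Amp\`ere measure,
supersymmetry.
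\end{abstract}

\maketitle

\section{Dimensional reduction beyond two dimensions}

\subsection{Introduction}
Brydges and Imbrie~\cite{BI} proved that the pressure of hard spheres
in $\R^d$ at negative activity is the generating function of branched
polymers in $\R^{d+2}$, confirming a picture of Parisi and
Sourlas~\cite{PS}. Kenyon and Winkler~\cite{KW} explained the planar
case by an \emph{invariance lemma}: the volume of planar polymers does
not depend on the radii of the disks. M\'esz\'aros and
Postnikov~\cite{MP} extended this lemma to hyperplane arrangements, and
Helmuth~\cite{H} deduced from it a reduction from $d+2$ to $d$
dimensions for every central essential arrangement. He asked when
dimensional reduction is possible, and in particular whether more than
two dimensions can be removed \cite[Section~1.1.1]{H}. We are not aware
of later work on these questions.

This article shows that (i) any number $m$ of dimensions can be removed
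if polymers with cycles are admitted with alternating signs, (ii) for
$m\geq3$ no non-negative weighting of the cycles can do this when trees
have product weights, and (iii) among undirected tree models, a
rotational symmetry in exactly two extra dimensions is necessary, as
well as sufficient, for a reduction that holds graph by graph.

The first result rests on an invariance lemma for convex bodies in
$\R^m$. In even dimensions it comes from the observation that the usual
volume of planar polymers is a complex Monge--Amp\`ere measure. The
converse is proved by recovering a supersymmetry from the identities
between graphs.

\subsubsection{Related literature}
Imbrie~\cite{I} found a reduction by one dimension for directed
polymers. With several pairs of anticommuting variables, the
Parisi--Sourlas argument formally removes any even number of
dimensions. This brings in higher derivatives of the interaction, so
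for hard cores it produces derivatives of surface measure rather than
volumes.

Our inclusion--exclusion argument is related to identities for unions
of convex sets in~\cite{NW,E}, and Gauss curvature has been applied to
cluster integrals within a fixed dimension, see~\cite{Ko}. The test on
long cycles in Section~\ref{sec:cycles} is a rigorous form of one-loop
power counting. The passage from graph identities to algebras of
polynomials is inspired by edge-colouring models~\cite{Sz} and by
Laplacian algebras~\cite{MR}; no result of those papers is used.

\subsubsection{Structure of this article}
The rest of this section recalls the known formula and states the
results. Section~\ref{sec:inv} proves the invariance lemma,
Section~\ref{sec:DR} the reduction formulas, and
Section~\ref{sec:converse} the converse. Section~\ref{sec:app} contains
applications and says what remains open.

\subsubsection{Notation and conventions}
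An \emph{arrangement} $\cc H=(h_e)_{e\in E}$ is a finite family of
non-zero linear forms on $\R^n$ or $\C^n$ that span the dual space, no
two of them proportional. A subset of $E$ is \emph{spanning}, or a
\emph{base}, if its forms are. For a base $B$, $\det B$ is the
determinant of its coefficient matrix. The forms act on $n$-tuples of
vectors by $h_e(x)=\sum_i c_{ei}x_i$. For complex arrangements the
dimensions $d$ and $m$ are even, and $\R^{2k}$ means $\C^k$. The space
$\R^0$ is a point of measure one.

A connected simple graph $G$ on $\{0,\dots,n\}$ is identified with the
arrangement $h_{ij}(x)=x_i-x_j$, $ij\in G$, where $x_0=0$. Its bases are
the spanning trees, and they have $|\det B|=1$. We write
$\prod_{e\in B}\mu_e(dh_e(x))$ for the measure on configurations $x$
under which $(h_e(x))_{e\in B}$ has distribution
$\bigotimes_{e\in B}\mu_e$. Points of $\R^m\times\R^d$ are written
$x=(w,y)$, and $\Omega$ is surface measure on a unit sphere.

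\subsection{The formula of Brydges--Imbrie and Helmuth}
A repulsive gas in $\R^d$ is described by a function
$f\colon\R^d\to[0,1]$, a pair at separation $y$ having Boltzmann weight
$1-f(y)$. The \emph{pressure} of $\cc H$ is
\[
 p_{\cc H}(f)=\sum_{H\subset E\text{ spanning}}\ \int_{\R^{dn}}
 \prod_{e\in H}\bigl(-f(h_e(y))\bigr)\,dy .
\]
For complete graphs these numbers are the Mayer coefficients of the
gas. A \emph{tree model} in $\R^D$ consists of a function
$F\colon\R^D\to[0,1]$ and a finite positive \emph{bond measure} $\mu$.
Its volume is
\[
 Z_{\cc H}(F,\mu)=\sum_{B\text{ base}}|\det B|^{-d}\int
 \prod_{e\notin B}\bigl(1-F(h_e(x))\bigr)\prod_{e\in B}\mu(dh_e(x)).
\]
We say that $(F,\mu)$ \emph{reduces to $f$ on $\cc H$} if
$p_{\cc H}(f)=(-1)^nZ_{\cc H}(F,\mu)$. Constant factors per particle,
such as $2\pi$, are absorbed into $\mu$.

\begin{theorem}[Brydges--Imbrie~\cite{BI}, Helmuth~\cite{H}]
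\label{thm:H}
Let $f$ and $F$ be the indicators of the open unit balls in $\R^d$ and
$\R^{d+2}$. Then $(F,\Omega/2\pi)$ reduces to $f$ on every arrangement.
\end{theorem}

\begin{remark}
The weight $|\det B|^{-d}$ is $1$ for graphs. It is not displayed in the
arXiv version of~\cite{H}, but the example $n=1$, $h(x)=2x$ shows that
it is needed. Theorem~\ref{thm:H} is reproved below in this
normalization.
\end{remark}

\subsection{Description of the main results}
For a spanning set $S$, the \emph{polymers of type $S$} in $\R^{d+m}$
form the set
\[
 P^S=\{x : |h_e(x)|=1\text{ for }e\in S,\ |h_e(x)|\geq1
 \text{ for }e\notin S\}.
\]
For a graph these are clusters of hard spheres that are tangent along
the connected subgraph $S$, which has $|S|-n$ independent cycles.

\begin{theorem}\label{thm:main}
Let $m\geq1$ and $d\geq0$, and let $f$ be the indicator of the unit ball
in $\R^d$. For every arrangement $\cc H$,
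\begin{equation}\label{eq:main}
 p_{\cc H}(f)=(-1)^n\sum_{S\text{ spanning}}(-1)^{|S|-n}\,\vol_S(P^S).
\end{equation}
Here $\vol_S$ is the finite positive measure on $(\R^{d+m})^n$ defined
in Section~\ref{sec:DR}; it depends only on the forms in $S$. For a base
$B$ and even $m$,
\[
 \vol_B=|\det B|^{-d}\prod_{e\in B}\mu(dh_e(x)),\qquad
 \mu=\frac{|w|^{2-m}\,\Omega}{|\cc S^{m-1}|},
\]
and for odd $m$ it has a positive density with respect to this measure.
If $m=2$ then $\vol_S=0$ unless $S$ is a base, so \eqref{eq:main} is
Theorem~\ref{thm:H}.
\end{theorem}

Theorem~\ref{thm:DR} extends this to bodies with arbitrary convex
fibres, one body for each hyperplane.

For the converse, call $(F,\mu,f)$ \emph{admissible} if
\begin{itemize}
\item $F,\mu,f$ are even and Borel, $\int f>0$, and for some $c>0$ the
 functions $e^{c|x|}F$ and $e^{c|y|}f$ are bounded and
 $\int e^{c|x|}d\mu<\infty$;
\item $\mu$ gives no mass to proper linear subspaces of $\R^D$, and some
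 convolution power of $\mu$ is not singular with respect to Lebesgue
 measure.
\end{itemize}
The second condition excludes, for instance, models that never use some
of the $D$ dimensions. No relation between $F$, $\mu$ and $f$ is assumed,
and no symmetry beyond evenness.

\begin{theorem}\label{thm:sign}
Let $(F,\mu,f)$ be admissible, with $D\geq d+3$ and $\mu(\R^D)=\int f$.
For all large $N$ the $N$-cycle $C_N$ satisfies
$Z_{C_N}(F,\mu)>(-1)^{N-1}p_{C_N}(f)$.
\end{theorem}

The condition $\mu(\R^D)=\int f$ is the reduction formula for a single
edge. So for $m\geq3$ the trees alone already have too much volume, and
no assignment of non-negative weights to polymers with cycles can
restore the formula.

\begin{theorem}\label{thm:converse}
For admissible $(F,\mu,f)$ the following are equivalent.
\begin{enumerate}
\item $(F,\mu)$ reduces to $f$ on every connected simple graph.
\item $(F,\mu)$ reduces to $f$ on every real arrangement.
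\item $D=d+2$, and there are linear coordinates
 $(w,y)\in\R^2\times\R^d$ in which $\mu=\mu_y(dw)\,dy$, each $\mu_y$ is
 invariant under rotations, and almost everywhere
 \[
  F(w,y)=\mu_y\{w':|w'|>|w|\},\qquad f(y)=\mu_y(\R^2).
 \]
\end{enumerate}
\end{theorem}

For smooth $F$, condition (3) says that $F$ is radial in $w$,
$\mu=-(2\pi|w|)^{-1}\partial_{|w|}F\,dx$ and $f=F(0,\cdot)$. Its
sufficiency is essentially contained in~\cite{BI,H}. The new implication
is (1)$\Rightarrow$(3).

\section{Invariance lemmas for convex bodies}\label{sec:inv}

Fix an arrangement and, for each $e\in E$, a compact convex set
$L_e\subset\R^m$ with $0$ in its interior. For $H\subset E$ let $C_H$,
$U_H$ and $M_H$ be the sets of $w\in(\R^m)^n$ such that, for all
$e\in H$, the vector $h_e(w)$ lies in $L_e$, $\inn L_e$ and
$\partial L_e$ respectively.

\subsection{Local families of measures}

\begin{definition}
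A family $(\nu^H)_{H\subset E}$ of measures is \emph{local} if
\begin{enumerate}
\item $\nu^H$ is a probability measure on $C_H$ when $H$ is spanning,
 and is zero otherwise;
\item for $S\subset H$, the measures $\nu^H$ and $\nu^S$ agree on
 $U_{H\setminus S}$.
\end{enumerate}
Given a local family, $\nu_S$ denotes the restriction of $\nu^S$ to
$M_S$.
\end{definition}

\begin{lemma}[Invariance lemma]\label{lem:inv}
For any local family and any $G\subset E$,
\[
 \sum_{S\subset G}(-1)^{|S|}\,
 \nu_S\{w: h_e(w)\notin\inn L_e\text{ for all }e\in G\setminus S\}
 =\sum_{H\subset G\text{ spanning}}(-1)^{|H|}.
\]
\end{lemma}

If $G$ is spanning, the right-hand side is the value $\chi_G(0)$ of the
characteristic polynomial. It does not depend on the bodies or on $m$.

\begin{proof}
The set $C_H$ is the disjoint union of the sets
$M_S\cap U_{H\setminus S}$, $S\subset H$. Hence
\begin{equation}\label{eq:faces}
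 \one_{\{H\text{ spanning}\}}=\sum_{S\subset H}\nu_S(U_{H\setminus S}).
\end{equation}
Multiply by $(-1)^{|H|}$ and sum over $H\subset G$. The terms with a
given $S$ add up to
$(-1)^{|S|}\int\prod_{e\in G\setminus S}(1-\one_{U_{\{e\}}})\,d\nu_S$.
\end{proof}

We now construct two local families.

\subsection{Equilibrium measures}
For a continuous plurisubharmonic function $u$ on an open subset of
$\C^N$, let $\MA(u)=(2\pi)^{-N}(dd^cu)^N$, with
$d^c=i(\bar\partial-\partial)$. We use the following standard facts,
see~\cite{BT} and \cite[Chapters~3 and~5]{Kl}.
\begin{itemize}
\item $\MA(u)$ is a positive measure that depends locally on $u$ and
 commutes with holomorphic changes of variables. For smooth $u$ its
 density is a constant times $\det(\partial_i\bar\partial_ju)$. It is
 weakly continuous under locally uniform convergence of $u$.
\item If $u-\log^+|w|$ is bounded on $\C^N$, then $\MA(u)$ has mass one.
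\item (Chern--Levine--Nirenberg.) The mass of a ball is at most a
 constant, depending only on $N$, times the $N$th power of the
 oscillation of $u$ on the doubled ball.
\end{itemize}

Suppose that $m=2k$ and that each $L_e\subset\C^k$ is \emph{circled},
that is, the unit ball of a complex norm $\|\cdot\|_e$. With $N=kn$, put
\[
 u_H(w)=\max\Bigl(0,\ \max_{e\in H}\log\|h_e(w)\|_e\Bigr),\qquad
 \nu^H=\MA(u_H).
\]
The function $u_H$ is plurisubharmonic and Lipschitz.

\begin{proposition}\label{prop:eq}
This family is local. If the $L_e$ are Euclidean balls, then:
\begin{enumerate}
\item for a base $B$, the vectors $h_e(w)$, $e\in B$, are independent
 and uniform on $\partial L_e$ under $\nu_B$;
\item if $m=2$, then $\nu_S=0$ unless $S$ is a base.
\end{enumerate}
\end{proposition}

\begin{proof}
If $u$ is the sum of a pluriharmonic function and a plurisubharmonic
function of fewer than $N$ coordinates, smoothing the latter shows that
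$\MA(u)=0$. This applies to $u_H$ when $H$ is not spanning. If $H$ is
spanning, then $u_H-\log^+|w|$ is bounded, so $\nu^H$ has mass one.
Outside $C_H$ the function $u_H$ is the logarithm of a complex norm.
Where a coordinate $z_1$ of $\C^N$ is non-zero it therefore equals
$\log|z_1|$ plus a function of $z_2/z_1,\dots,z_N/z_1$. Thus $\nu^H$ is
carried by $C_H$. Finally, $u_H=u_S$ on the open set
$U_{H\setminus S}$. This proves locality.

Now let the $L_e$ be balls. By \eqref{eq:faces}, $\nu_B$ is a
probability measure. In the coordinates $(h_e(w))_{e\in B}$ the function
$u_B$ is invariant under $U(k)^n$, and $M_B$ is a single orbit. This
proves (1).

Let $k=1$. Since $u_S$ is Lipschitz, $\nu^S$ gives mass
$O(\varepsilon^n)$ to balls of radius $\varepsilon$. It therefore
vanishes on sets of zero $n$-dimensional Hausdorff measure. If $S$
contains a base $B$ and some $e\notin B$, then $h_e$ is a combination of
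the forms in $B$ with at least two non-zero coefficients. So $|h_e|^2$
is a non-constant analytic function on the $n$-torus $M_B$, and $M_S$ is
such a null set.
\end{proof}

For $m=2$, Lemma~\ref{lem:inv} is thus a new proof of the invariance
lemmas of~\cite{KW,MP}. Where the constraints are smooth and
transversal, $\nu_S$ can be written as an explicit differential form on
$M_S$, see~\cite{BM}.

\begin{example}
Take the triangle graph in $\R^4$, and balls whose radii are the sides
of a triangle with angles $\alpha_1,\alpha_2,\alpha_3$. The angle
between two uniform directions has density $\frac2\pi\sin^2\alpha$. So
the three trees have total volume
\[
 \sum_i\Bigl(1-\frac{\alpha_i-\sin\alpha_i\cos\alpha_i}{\pi}\Bigr)
 =2+\frac2\pi\sin\alpha_1\sin\alpha_2\sin\alpha_3 .
\]
As $\chi(0)=2$, the last term is the volume of the closed triangles.
\end{example}

\subsection{Curvature measures}
Now let $m$ and the $L_e$ be arbitrary, and let $\ell$ be a standard
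Gaussian real linear functional on $(\R^m)^n$. If $H$ is spanning then
$C_H$ is a convex body. Its support function is differentiable almost
everywhere, so $\ell$ almost surely has a unique maximizer on $C_H$. Let
$\nu^H$ be the law of this maximizer; it is the normalized Gauss
curvature measure of $C_H$. If $H$ is not spanning, put $\nu^H=0$.

\begin{proposition}\label{prop:curv}
This family is local. If the $L_e$ are Euclidean balls and $B$ is a
base, then $\nu_B$ has a positive density with respect to the product of
the uniform measures on $\partial L_e$, $e\in B$.
\end{proposition}

\begin{proof}
The convex sets $C_H$ and $C_S$ coincide near any point of
$U_{H\setminus S}$. Such a point therefore maximizes $\ell$ on one of
them if and only if it does so on the other. If $S$ is not spanning,
then $C_S$ is invariant under translation along a line, and almost
surely has no maximizer. This gives locality.

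For a base, write $\ell(w)=\sum_{e\in B}\ip{g_e}{h_e(w)}$. The vector
$(g_e)$ is a non-degenerate Gaussian, and at the maximizer $h_e(w)$
points along $g_e$.
\end{proof}

\section{Dimensional reduction formulas for polymers with cycles}
\label{sec:DR}

\subsection{Bodies and polymer measures}
A \emph{body} $K$ in $\R^m\times\R^d$ is given by a Borel set
$\mathsf B\subset\R^d$ of finite measure, its \emph{bottom}, and by
compact convex \emph{fibres} $L(y)\subset\R^m$, $y\in\mathsf B$. The
fibres contain $0$ in their interiors and are Borel in $y$ for the
Hausdorff metric. We write $K^\circ$ and $\partial K$ for the sets of
$(w,y)$ with $y\in\mathsf B$ and $w\in\inn L(y)$, respectively
$w\in\partial L(y)$. If the fibres are balls, let
$\mu_K=\sigma_y(dw)\,dy$, where $\sigma_y$ is the uniform probability
measure on $\partial L(y)$.

Choose a body $K_e$ for each $e\in E$. Use equilibrium measures if $m$
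is even and all fibres are circled, and curvature measures otherwise.
For a spanning set $S$, and $y\in\R^{dn}$ with $h_e(y)\in\mathsf B_e$
for all $e\in S$, let $\nu_S^y$ be the measure $\nu_S$ built from the
fibres $L_e(h_e(y))$. For other $y$ put $\nu^y_S=0$. Both local families
are weakly continuous in the fibres, so $\nu_S^y$ is a Borel kernel.
Define
\begin{gather*}
 \vol_S(dw\,dy)=\nu^y_S(dw)\,dy,\\
 P^S=\{x: h_e(x)\in\partial K_e\text{ for }e\in S,\
 h_e(x)\notin K_e^\circ\text{ for }e\notin S\}.
\end{gather*}
The measure $\vol_S$ is finite, because $S$ contains a base and the
bottoms have finite measure.

\subsection{Proof of the formulas}

\begin{theorem}\label{thm:DR}
For every arrangement, all bodies $K_e$ in $\R^m\times\R^d$, and every
bounded Borel function $g$ on $\R^{dn}$,
\[
 \sum_{H\text{ spanning}}\int g(y)\prod_{e\in H}
 \bigl(-\one_{\mathsf B_e}(h_e(y))\bigr)\,dy
 =\sum_{S\text{ spanning}}(-1)^{|S|}\int_{P^S}g(y)\,d\vol_S .
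\]
Suppose the fibres are balls and $B$ is a base. Then $\vol_B$ equals
$|\det B|^{-d}\prod_{e\in B}\mu_{K_e}(dh_e(x))$ for even $m$, and has a
positive density with respect to it for odd $m$. If moreover $m=2$, then
$\vol_S=0$ unless $S$ is a base.
\end{theorem}

\begin{proof}
As in~\cite{H}, fix $y$ and let $G=\{e:h_e(y)\in\mathsf B_e\}$. The
integrands on the left add up to $g(y)$ times the right-hand side of
Lemma~\ref{lem:inv}. On the right only sets $S\subset G$ contribute at
$y$, and the constraints with $e\notin G$ are void. So the integrands on
the right add up to $g(y)$ times the left-hand side of that lemma, for
the fibres $L_e(h_e(y))$. Now integrate over $y$.

The other claims follow from Propositions~\ref{prop:eq}
and~\ref{prop:curv}, since $y\mapsto(h_e(y))_{e\in B}$ has Jacobian
$|\det B|^d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $g=1$, and let every $K_e$ have the open unit ball as its bottom
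and balls of radius $\sqrt{1-|y|^2}$ as its fibres. By the coarea
formula, $\Omega=|\cc S^{m-1}|\,|w|^{m-2}\mu_K$.
\end{proof}

\section{Tree models that admit dimensional reduction}
\label{sec:converse}

Throughout this section $(F,\mu,f)$ is admissible.

\subsection{Sufficiency}

\begin{proof}[Proof of (3)$\Rightarrow$(2)$\Rightarrow$(1) in
Theorem~\ref{thm:converse}]
Let $\varphi(r,y)=\mu_y\{|w|>r\}$. Since $\mu\{w=0\}=0$, we may assume
that $\varphi(0,y)=f(y)$ for all $y$. For $0<t<1$, let $K_t$ be the body
with bottom $\mathsf B_t=\{f>t\}$ whose fibre over $y$ is the disk of
radius $\inf\{r:\varphi(r,y)\leq t\}$. Then
\[
 f=\int_0^1\one_{\mathsf B_t}\,dt,\qquad
 \varphi(|w|,y)=\int_0^1\one_{K_t^\circ}(w,y)\,dt,\qquad
 \mu=\int_0^1\mu_{K_t}\,dt .
\]
Apply Theorem~\ref{thm:DR} with $m=2$ and $K_e=K_{t_e}$, and integrate
over $(t_e)\in(0,1)^E$. This proves (2) with $\varphi(|w|,y)$ in place
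of $F$.

Changing $F$ on a null set does not affect $Z_{\cc H}$. Indeed, for
$e\notin B$ the vector $h_e(x)$ is a combination of at least two
independent bonds. It is absolutely continuous, because the sum of
independent uniform points on two circles is. Finally, (1) is a special
case of (2).
\end{proof}

The proof of (1)$\Rightarrow$(3) has three steps. Long cycles determine
the dimension. Networks of long paths then turn (1) into identities
between Gaussian integrals of the moments of $F$, $\mu$ and $f$. Lastly,
these identities are shown to force a rotational symmetry.

\subsection{Labelled graphs}
A \emph{label} is an even triple $\psi=(A,\kappa,g)$. Here $A$ is a
bounded Borel function on $\R^D$, $\kappa$ is a finite signed measure on
$\R^D$, and $g$ is a bounded integrable function on $\R^d$. Its norm is
$\|A\|_\infty+\|\kappa\|_{TV}+\|g\|_\infty+\|g\|_1$. For a connected
loopless multigraph on $\{0,\dots,n\}$ with labelled edges, put
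\[
 W=\sum_{T}\int\prod_{e\notin T}A_e(h_e(x))\prod_{e\in T}\kappa_e(dh_e(x)),
 \qquad I=\int\prod_e g_e(h_e(y))\,dy,
\]
where $T$ runs over spanning trees. Both are bounded multilinear
functions of the labels. Sorting the trees by the edges they contain
shows that two edges in series, or in parallel, may be replaced by one
edge with label
\begin{align*}
 \psi*\tilde\psi&=(A*\tilde\kappa+\tilde A*\kappa,\ \kappa*\tilde\kappa,\ g*\tilde g),
 &\text{respectively}\quad
 \psi\tilde\psi&=(A\tilde A,\ A\tilde\kappa+\tilde A\kappa,\ g\tilde g).
\end{align*}

Edges carry the label $\phi=(F,\mu,f)$ unless stated otherwise.
Expanding the factors $1-F$ gives
\begin{equation}\label{eq:mobius}
 (-1)^nZ_G=\sum_H(-1)^{|H|}W(H),\qquad p_G=\sum_H(-1)^{|H|}I(H),
\end{equation}
with sums over the connected spanning subgraphs of $G$. By induction on
the number of edges, condition (1) says that $W=I$ on every connected
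simple graph. For a single edge this reads $\mu(\R^D)=\int f$. We assume
this equality from now on, and call the common value $v$.

A linear change of $x$ does not affect $W$. A linear change of $y$
multiplies $I$ by the $n$th power of a constant, which can be absorbed
into $\mu$. Neither operation affects Theorem~\ref{thm:sign} or
condition (3). We may thus assume that $\mu/v$ and $f/v$ have identity
covariance.

\subsection{Long cycles}\label{sec:cycles}
We need the following form of the local limit theorem.

\begin{lemma}\label{lem:llt}
Let $\lambda$ be a centred probability measure on $\R^D$ with identity
covariance and all moments finite. Suppose that some convolution power
of $\lambda$ is not singular. Then
$\lambda^{*N}=\lambda_N(x)\,dx+\epsilon_N$, where $\|\epsilon_N\|_{TV}$
is exponentially small and
$N^{D/2}\lambda_N(\sqrt N x)\to(2\pi)^{-D/2}e^{-|x|^2/2}$ in Schwartz
space.
\end{lemma}

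\begin{proof}
Some power of $\lambda$ dominates a non-zero bounded density, so its
convolution square dominates a non-zero continuous one. Hence
$\lambda^{*J}=\alpha+\beta$ for some $J$, with
$0\leq\alpha\in C_c^\infty$ and $\beta$ a positive measure of mass less
than one. For $N=JM+i$ with $0\leq i<J$, put
$\epsilon_N=\beta^{*M}*\lambda^{*i}$. Then
\[
 \hat\lambda_N=\hat\lambda^N-\hat\epsilon_N
 =\hat\alpha\,\hat\lambda^i\sum_{0\le l<M}\hat\lambda^{Jl}\hat\beta^{M-1-l}.
\]
Fix a small $\delta>0$. On $|\xi|\geq\delta$ we have
$\sup|\hat\lambda|<1$, so the last expression is exponentially small in
every Schwartz seminorm. On $|\xi|\leq\delta$ all derivatives of
$\hat\epsilon_N$ are exponentially small. By Taylor's theorem for
$\log\hat\lambda$, each derivative of $\hat\lambda(\xi/\sqrt N)^N$
converges locally uniformly to that of $e^{-|\xi|^2/2}$, and for
$|\xi|\leq\delta\sqrt N$ it is bounded by a polynomial times
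$e^{-|\xi|^2/4}$. Rescaling the error terms costs only powers of $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sign}]
We have $W(C_N)=N\,(F*\mu^{*(N-1)})(0)$ and $I(C_N)=(f*f^{*(N-1)})(0)$.
Since $F$ and $f$ are bounded, Lemma~\ref{lem:llt} gives
\begin{equation}\label{eq:cycle}
\begin{aligned}
 v^{-N}W(C_N)&=N^{1-D/2}\Bigl((2\pi)^{-D/2}v^{-1}\textstyle\int F+o(1)\Bigr),\\
 v^{-N}I(C_N)&=N^{-d/2}\bigl((2\pi)^{-d/2}+o(1)\bigr).
\end{aligned}
\end{equation}
By \eqref{eq:mobius}, $Z_{C_N}-(-1)^{N-1}p_{C_N}=I(C_N)-W(C_N)$. This is
positive for large $N$ when $D\geq d+3$.
\end{proof}

\begin{remark}
The same conclusion holds for directed models, in which $\mu$ is not
even and each tree orients its edges in some way. In a spanning tree of
$C_N$, at least $(N-1)/2$ edges point the same way around the cycle.
Lemma~\ref{lem:llt}, applied to these edges after centring, still gives
$v^{-N}W(C_N)=O(N^{1-D/2})$.
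\end{remark}

\emph{For the rest of the section, assume condition (1).} Then
$\int F>0$, since otherwise $v^{-N}W(C_N)$ would be exponentially small.
So \eqref{eq:cycle} yields
\begin{equation}\label{eq:dim}
 D=d+2,\qquad \int F=2\pi v .
\end{equation}

\subsection{Gaussian limits}
For even $r\geq2$, define the moment polynomials
\begin{gather*}
 a_r(x)=\int\ip xz^r\mu(dz),\qquad
 b_r(x)=\frac{r(r-1)}{2\pi}\int\ip xz^{r-2}F(z)\,dz,\\
 \Psi_r^*(y)=\int\ip yz^rf(z)\,dz .
\end{gather*}
Identifying measures with their densities, define for $t>0$ the labels
\begin{align*}
 \gamma_t&=\Bigl(e^{-|x|^2/2t},\ \tfrac1{2\pi t}e^{-|x|^2/2t},\ e^{-|y|^2/2t}\Bigr),\\
 \zeta_r&=\Bigl(a_re^{-r|x|^2/2},\ \tfrac{ra_r-b_r}{2\pi}e^{-r|x|^2/2},\
 \Psi_r^*e^{-r|y|^2/2}\Bigr).
\end{align*}

\begin{lemma}\label{lem:limit}
$W=I$ for every connected loopless multigraph whose labels are among the
$\gamma_t$ and the $\zeta_r$.
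\end{lemma}

\begin{proof}
For a label whose measure has a density, put
$(A,\kappa,g)^{[s]}=(A(s\cdot),s^2\kappa(s\cdot),g(s\cdot))$. Since
$D=d+2$, applying this to every label multiplies both $W$ and $I$ by
$s^{-dn}$.

A path of $N$ edges has label
$\phi^{*N}=(NF*\mu^{*(N-1)},\mu^{*N},f^{*N})$. By Lemma~\ref{lem:llt}
and \eqref{eq:dim}, $(2\pi N)^{d/2}v^{-N}\phi^{*N}$ differs by an
exponentially small label from a label $\psi_N$ with Schwartz
components, and
\[
 \psi_{\lfloor tN\rfloor}^{[\sqrt N]}\longrightarrow\gamma_t
 \quad\text{in Schwartz space.}
\]
An edge labelled $\gamma_t$ will be replaced by a path of length
$\lfloor tN\rfloor$.

An edge $pq$ labelled $\zeta_r$ will be replaced by a linear combination
of networks. For $0\leq j\leq r$, the $j$th network has a new vertex
$q'$, a single edge $q'q$, $j$ paths of length $N$ from $p$ to $q'$, and
$r-j$ such paths from $p$ to $q$. Once each normalized path is replaced
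by $\psi_N$, this network has label $\psi_N^{r-j}(\phi*\psi_N^j)$. Here
$\psi_N^0$ means $(1,0,1)$; for $j=0$ the edge $q'q$ is pendant and
contributes the factor $v$. Consider
\[
 \Xi_N=\sum_{j=0}^r\binom rj(-1)^{r-j}\,\psi_N^{r-j}(\phi*\psi_N^j).
\]
Write $\psi_N=(A,\kappa,g)$ and $\delta_zA(x)=A(x-z)-A(x)$. Since
$\psi_N^j=(A^j,jA^{j-1}\kappa,g^j)$, the binomial theorem gives the
three components of $\Xi_N$ as
\begin{gather*}
 \int(\delta_zA)^r\mu(dz)+r\int(\delta_zA)^{r-1}\kappa(x-z)F(z)\,dz,\\
 r\int(\delta_zA)^{r-1}\,\delta_z\kappa\ \mu(dz)
 -r(r-1)\,\kappa(x)\int(\delta_zA)^{r-2}\kappa(x-z)F(z)\,dz,\\
 \int(\delta_zg)^rf(z)\,dz .
\end{gather*}
Evaluate these at $\sqrt Nx$ and $\sqrt Ny$. For fixed $z$, the
functions $A$ and $2\pi N\kappa$ tend to $e^{-|x|^2/2}$, while
$\sqrt N\delta_zA$ and $2\pi N^{3/2}\delta_z\kappa$ tend to
$\ip xze^{-|x|^2/2}$. Likewise $\sqrt N\delta_zg\to\ip yze^{-|y|^2/2}$.
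These limits hold in $L^1\cap L^\infty$, with norms $O(1+|z|)$ uniformly
in $N$. The second term of the first component is of lower order.
Dominated convergence now gives $N^{r/2}\,\Xi_N^{[\sqrt N]}\to\zeta_r$
in norm.

The graphs produced by these replacements are simple for large $N$, so
they satisfy $W=I$. Passing from the paths to $\psi_N$ introduces an
exponentially small error, and all normalizations cost only powers of
$N$. Letting $N\to\infty$ proves the lemma.
\end{proof}

It is convenient to rewrite this with anticommuting variables, as
in~\cite{PS,BI}. Let $X=(x,\eta,\bar\eta)$, with $x\in\R^D$ and
Grassmann generators $\eta,\bar\eta$. Put
\[
 \theta=\bar\eta\eta,\qquad |X|^2=|x|^2+2\theta,\qquad
 \Psi_r(X)=a_r(x)+b_r(x)\theta,
\]
and let $\ip X{X'}$ be the polarization of $|X|^2$. By \eqref{eq:dim},
$\Psi_2=v|X|^2$ and $\Psi_2^*=v|y|^2$.

For variables $X_1,\dots,X_n$, let $\E_\Sigma$ be the Gaussian
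expectation defined by Wick's rule with covariances
$\E_\Sigma x_ix_j^T=\Sigma_{ij}\mathrm{Id}$ and
$\E_\Sigma\bar\eta_i\eta_j=-\Sigma_{ij}$, all others being zero. For
variables $y_i\in\R^d$ the same symbol denotes the ordinary Gaussian
expectation. The subscript is omitted when $\Sigma$ is the identity.

\begin{lemma}\label{lem:wick}
For all real linear forms $l_i$ and all even $r_i\geq2$,
\[
 \E\prod_i\Psi_{r_i}(l_i(X))=\E\prod_i\Psi^*_{r_i}(l_i(y)).
\]
\end{lemma}

\begin{proof}
Associate $A-2\pi\kappa\theta$ to a label $(A,\kappa,g)$. Then
$\gamma_t$ becomes $e^{-|X|^2/2t}$ and $\zeta_r$ becomes
$\Psi_re^{-r|X|^2/2}$. Normalize the Berezin integral so that
$\prod_i\bar\eta_i\eta_i$ has integral $(-2\pi)^{-n}$. By the
matrix--tree theorem, $W$ is the integral of the product of the
associated functions, evaluated at the $h_e(X)$.

Apply Lemma~\ref{lem:limit} to the complete graph on $\{0,\dots,n\}$
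with labels $\gamma_{t_{ij}}$, together with extra edges $0i$ labelled
$\zeta_{r_i}$. The Gaussian factors combine into
$\exp(-\frac12\sum Q_{ij}\ip{X_i}{X_j})$, where $Q$ is positive
definite. The integral of this function is
$(2\pi)^{dn/2}(\det Q)^{-d/2}$, the same as in $\R^d$. Hence, with
$\Sigma=Q^{-1}$,
\[
 \E_\Sigma\prod_i\Psi_{r_i}(X_i)=\E_\Sigma\prod_i\Psi^*_{r_i}(y_i).
\]
As the $t_{ij}$ vary, $\Sigma$ fills an open set of symmetric matrices.
Both sides are polynomials in $\Sigma$, so they agree for all $\Sigma$.
Take $\Sigma$ to be the Gram matrix of the forms $l_i$.
\end{proof}

\subsection{Embedding the space of the gas}
Let $\cc A_k$ be the linear span of the pairs
\[
 (\Psi,\Psi^*)=\Bigl(\E_Z\prod_i\Psi_{r_i}(l_i(X,Z)),\
 \E_z\prod_i\Psi^*_{r_i}(l_i(y,z))\Bigr).
\]
Here $X=(X_1,\dots,X_k)$, $y=(y_1,\dots,y_k)$, the product may be empty,
and the expectations are over finitely many auxiliary variables. Using
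disjoint sets of auxiliary variables shows that $\cc A_k$ is an algebra.
It contains $(\ip{X_i}{X_j},\ip{y_i}{y_j})$. The family of these
algebras is stable under real linear substitutions and under partial
expectations. In particular $\cc A_k$ is graded by the degree in each
variable, where $\eta$ and $\bar\eta$ have degree one, and all total
degrees are even. By Lemma~\ref{lem:wick}, $\E\Psi=\E\Psi^*$ on
$\cc A_k$.

Write $\Psi(x)$ for the value of $\Psi$ when all Grassmann generators
are set to zero. Let $y^0$ be the standard basis of $\R^d$, viewed as a
point of $(\R^d)^d$.

\begin{lemma}\label{lem:frame}
There is $x^0\in(\R^D)^d$ such that $\Psi(x^0)=\Psi^*(y^0)$ for all
$(\Psi,\Psi^*)\in\cc A_d$.
\end{lemma}

\begin{proof}
We may assume $d\geq1$. First, a homogeneous pair satisfies
\begin{equation}\label{eq:sup}
 \max_{|y|=1}|\Psi^*(y)|\leq\max_{|x|=1}|\Psi(x)|.
\end{equation}
To see this, let $k$ be the degree and let $M$ exceed the right-hand
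side. We have $(\Psi-\Psi(x))^{d+1}=0$. So the coefficient in
$\Psi^{2L}$ of a Grassmann monomial of degree $2i\leq2d$ is at most
$CL^dM^{2L}|x|^{2Lk-2i}$ in absolute value, with $C$ independent of $L$.
The ratio $\E|x|^{2Lk-2i}/\E|y|^{2Lk}$ is bounded by a power of $L$.
Hence $\E(\Psi^*)^{2L}=\E\Psi^{2L}$ shows that the mean of
$(\Psi^*)^{2L}$ on the unit sphere is at most $M^{2L}$ times a power of
$L$. Taking $2L$th roots proves \eqref{eq:sup}.

Let $\hat y=y^0/\sqrt d$. Suppose that no unit vector $x$ satisfies
$\Psi(x)=\Psi^*(\hat y)$ for all homogeneous pairs. By compactness this
already fails for finitely many pairs $(\Phi_j,\Phi_j^*)$. Multiplying
by powers of $(|X|^2,|y|^2)$, we may assume that they have a common
degree $k$. Subtracting multiples of $(|X|^k,|y|^k)$, we may assume that
$\Phi_j^*(\hat y)=0$. Then $\sum_j\Phi_j(x)^2>0$ on the unit sphere. For
small $\varepsilon>0$ the pair
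\[
 \Bigl(|X|^{2k}-\varepsilon\sum_j\Phi_j^2,\
 |y|^{2k}-\varepsilon\sum_j(\Phi_j^*)^2\Bigr)
\]
violates \eqref{eq:sup}. So such a unit vector $x$ exists, and
$x^0=\sqrt d\,x$ has the required property.
\end{proof}

Applied to inner products, the lemma shows that $x_1^0,\dots,x_d^0$ are
orthonormal. Choose orthonormal coordinates $(w,y)\in\R^2\times\R^d$ on
$\R^D$ in which the $i$th coordinate of $y$ is $\ip{x^0_i}x$.

\subsection{Rotational symmetry}
The last ingredient is a statement about trigonometric polynomials.

\begin{lemma}\label{lem:circle}
Let $\cc C$ be an algebra of pairs $(a,u)$ of real trigonometric
polynomials, with product
$(a,u)(\tilde a,\tilde u)=(a\tilde a,\,a\tilde u+\tilde au)$ and unit
$(1,0)$. Suppose that $\cc C$ is stable under
\[
 \Lambda(a,u)=(a''+2u,\ u''-2a''),
\]
and that $\int_0^{2\pi}u=0$ for all $(a,u)\in\cc C$. Then
$\cc C=\R\,(1,0)$.
\end{lemma}

\begin{proof}
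If $(0,u)\in\cc C$, then $(0,u)\,\Lambda(0,u)=(0,2u^2)\in\cc C$, so
$u=0$. It therefore suffices to exclude an element $\alpha=(a,u)$ with
$a$ non-constant. For such an element, direct computation gives
\[
 \beta:=\tfrac12\Lambda(\alpha^2)-\alpha\,\Lambda\alpha=(a'^2,s),\qquad
 s=2a'u'-2a'^2-2u^2 .
\]
Any two trigonometric polynomials are algebraically dependent. Let $R$
be a non-zero real polynomial of least degree with $R(a,a'^2)=0$, and
let $R_1,R_2$ be its partial derivatives evaluated at $(a,a'^2)$. Since
$a$ is non-constant, $R$ involves its second variable, so
$R_2\not\equiv0$ by minimality.

Differentiating the relation gives $R_1=-2a''R_2$. Also
$R(\alpha,\beta)=(0,R_1u+R_2s)\in\cc C$, so $R_1u+R_2s=0$. Hence
$s=2a''u$. Now $\int s=0$ gives $\int a'u'=-\int a''u=0$. The first
formula for $s$ then gives $\int(a'^2+u^2)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of (1)$\Rightarrow$(3) in Theorem~\ref{thm:converse}]
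Let $\cc B$ be obtained from $\cc A_{d+1}$ by substituting $x^0$, with
zero Grassmann part, and $y^0$ for the first $d$ variables. This is a
graded algebra of pairs $(\Psi,\Psi^*)=(a(w,y)+b(w,y)\theta,\Psi^*(y))$.
It contains the pairs $(\Psi_r,\Psi_r^*)$, and the pair $(y_i,y_i)$ for
each coordinate $y_i$ of $y$. Taking the expectation in the last
variable and applying Lemma~\ref{lem:frame} shows that $\E\Psi=\E\Psi^*$
on $\cc B$. Taking the coefficient of $t^2$ in $\E_Z\Psi(X+tZ)$ shows
that $\cc B$ is stable under the operator $\Delta$ given by
\[
 \Delta(a+b\theta)=\Delta a-2b+(\Delta b)\theta
\]
on the first entry and by the Laplacian on the second.

We claim that every element of $\cc B$ satisfies
\begin{equation}\label{eq:susy}
 \nabla_wa=w\,b,\qquad a(0,y)=\Psi^*(y).
\end{equation}
The algebra $\cc B$ is stable under $\partial_{y_i}=\frac12[\Delta,y_i]$.
It is hence stable under evaluation at $y=0$, which is the operator
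$\sum_\alpha(-y)^\alpha\partial_y^\alpha/\alpha!$. By Taylor's formula
it suffices to prove \eqref{eq:susy} for homogeneous elements of the
subalgebra $\cc B_0$ of pairs that do not depend on $y$.

In degree zero, \eqref{eq:susy} follows from $\E\Psi=\E\Psi^*$. In
degree $k\geq1$ we have $\Psi^*=0$, so $\E a-\E b=\E\Psi=0$. In the
plane, $\E|w|^k=k\,\E|w|^{k-2}$ for $k\geq2$, so $ka-b$ has mean zero on
the unit circle. This is also true for $k=0,1$, where $b=0$.

Map an element of $\cc B_0$ of degree $k$ to the restriction of
$(a,ka-b)$ to the unit circle, and extend linearly to a map $\iota$. It
is multiplicative for the product of Lemma~\ref{lem:circle}. In polar
coordinates one finds, in degree $k$,
\[
 \iota\Delta=\bigl(\Lambda+k(k-2)\bigr)\,\iota .
\]
So Lemma~\ref{lem:circle} applies to $\iota(\cc B_0)$. It gives
$a=c|w|^k$ and $b=kc|w|^{k-2}$ for a constant $c$, which proves
\eqref{eq:susy}.

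Apply \eqref{eq:susy} to $\Psi_r$, divide by $r!$ and sum over $r$. Odd
moments vanish, so near the origin the Laplace transforms satisfy
$2\pi\nabla_w\tilde\mu=w\tilde F$ and $\tilde\mu(0,y)=\tilde f(y)$. By
uniqueness of the Laplace transform, the $y$-marginal of $\mu$ is
$f\,dy$, and
\begin{equation}\label{eq:grad}
 \nabla_wF=-2\pi w\,\mu
\end{equation}
as distributions. Hence $w_1\partial_{w_2}F-w_2\partial_{w_1}F=0$, so
$F$ is invariant under rotations of $w$. Since $\mu\{w=0\}=0$, so is
$\mu$.

Disintegrate $\mu=\mu_y(dw)\,dy$, with $\mu_y$ invariant of mass $f(y)$.
The function $F_1(w,y)=\mu_y\{w':|w'|>|w|\}$ also satisfies
\eqref{eq:grad}, because the gradient of the indicator of a centred disk
is $-2\pi w$ times the uniform probability measure on its boundary. So
$F-F_1$ does not depend on $w$. It tends to zero as $|w|\to\infty$, and
therefore $F=F_1$ almost everywhere.
\end{proof}

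\section{Applications}\label{sec:app}

\subsection{The hard sphere gas}
Apply Theorem~\ref{thm:main} to complete graphs and sum the Mayer
series.

\begin{corollary}
For every $m\geq1$, the pressure of the gas of hard spheres of diameter
one in $\R^d$ is, as a power series in the activity $z$,
\[
 \sum_{N\geq1}\frac{z^N}{N!}\sum_{S}(-1)^{|S|}\,\vol_S(P^S).
\]
Here $S$ runs over connected graphs on $N$ labelled vertices, $|S|$ is
the number of edges, and $P^S$ is the space of clusters of $N$ hard
spheres in $\R^{d+m}$ that are tangent along $S$, modulo translations.
\end{corollary}

For even $m$, the bond measure of round spheres is proportional to
surface measure when $d=0$ or $m=2$. For $m\geq2$ and $d\geq1$, Coll,
Dodd and Harrison~\cite{CDH} construct compact hypersurfaces with round
fibres over a $d$-dimensional ball whose surface measure is proportional
to $\mu_K$. For these bodies and even $m$, Theorem~\ref{thm:DR}
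represents the hard sphere pressure with surface measure on every tree.

\subsection{Hard convex bodies}
Helmuth~\cite{H} extended his theorem to certain bodies of revolution.
The next result shows that convex bodies of other shapes cannot be used.

\begin{corollary}
Let $K\subset\R^D$, $D\geq2$, be an origin-symmetric convex body. Let
$\mu$ be an even finite measure with a positive density on its boundary,
and let $f$ be an even, exponentially decaying gas in $\R^d$. Suppose
that $(\one_{\inn K},\mu)$ reduces to $f$ on every connected simple
graph. Then $D=d+2$, and in suitable linear coordinates $K$ is invariant
under rotations of $w\in\R^2$, $\mu=\mu_K$, and $f$ is almost everywhere
the indicator of the projection of $K$ to $\R^d$.

In particular there is no such reduction for polytopes, or for $\ell_p$
balls with $p\neq2$.
\end{corollary}

\begin{proof}
A hyperplane through the origin meets the boundary of $K$ in a null set.
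The sum of two boundary points has a differential of full rank wherever
their normals are not parallel, so $\mu*\mu$ is not singular. The single
edge gives $\int f>0$. Thus Theorem~\ref{thm:converse} applies. As $F$
takes only the values $0$ and $1$, almost every $\mu_y$ is zero or the
uniform probability measure on a circle. This gives the first claim. The
bodies in the second claim have finite linear symmetry groups.
\end{proof}

\subsection{Remaining questions}
Two matters are not settled here. First, for round spheres the measure
on trees in Theorem~\ref{thm:main} is equivalent to the product of
surface measures, but is in general not proportional to it if $m$ is
odd, or if $m\geq4$ and $d\geq1$. For $m\geq3$ in these cases we do not
know whether the product of surface measures can be used while keeping
every $\vol_S$ positive. Second, Theorems~\ref{thm:sign}
and~\ref{thm:converse} concern formulas that hold graph by graph, as
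Theorems~\ref{thm:H} and~\ref{thm:main} do. They do not exclude an
identity that holds for complete graphs only.

\end{document}
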